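\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\vV}{\mathscr{V}}
\newcommand{\wW}{\mathscr{W}}
\newcommand{\uU}{\mathscr{U}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
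\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}

\title{Varsovian models $\om$: a shorter limit stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg identified the mantle and the core model of the mouse
$M=M_{\sw\om}$ by passing to the limit of an $\om$-sequence of Varsovian
models. We give a short treatment of this limit. The mantle is presented as
$L[K,\pi]$, where $K$ is the core model and $\pi$ is one elementary embedding.
That it is a ground and has infinitely many Woodin cardinals follows from
least counterexample arguments, with no fine structure at the limit.

The result is partial. We quote from Schlutzenberg's paper the finite stages
and the iterability of $K$ in generic extensions of $M$, and we do not recover
the fine structural hierarchy of the limit model.
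\end{abstract}

\tableofcontents

\section{Introduction}

Our background theory is ZFC, and our subject is the following mouse.

\begin{dfn}
Let $\psi$ say that some cardinal is a limit of Woodin cardinals and a limit
of strong cardinals. Let $M^\#$ be the least iterable active premouse which
satisfies $\psi$ below the critical point of its top extender. Iterating that
extender out of the universe leaves a proper class premouse $M=M_{\sw\om}$.
We write $\lambda$ for the witness to $\psi$ in $M$.
\end{dfn}

The study of the grounds of mice began with Fuchs and Schindler \cite{vm0}.
Sargsyan and Schindler \cite{vm1} showed that the least mouse with a strong
cardinal above a Woodin has a least ground, obtained by adding strategy
information to its core model. Together with Schlutzenberg they treated two
such pairs of cardinals in \cite{vm2}.

The main theorem of \cite{vmom} concerns $M$. It provides a fully iterable
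strategy mouse $\vV_\om$ with $\om$ Woodins, closed under its strategy and
lightface definable over $M$. The universe of $\vV_\om$ is a ground, the mantle
and the eventual generic HOD of $M$. The core model $K$ of $M$ and of $\vV_\om$
is an iterate of $M$, and is fully iterable in both models. The theorem assumes
$(\dagger)$, that $*$-translation adapts to the constructions used there. The
draft of \cite{star} available to us develops $*$-translation but postpones
this adaptation.

\begin{rem}\label{rem:scope}
This paper falls short of a simpler proof of that whole theorem, in two ways.
\begin{enumerate}
\item We use two substantial results of \cite{vmom} without proof. They are
the finite stages (Fact \ref{fact:finite}) and the generic iterability of $K$
(Fact \ref{fact:iter}), both obtained there under $(\dagger)$. The proof of
the second uses that paper's own limit construction. Our
\S\ref{sec:limit} uses only the first.
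\item We do not organize the limit model as a fine structural strategy mouse.
Regarding its iterability we prove only Corollary \ref{cor:woodin}.
\end{enumerate}
What we simplify is the passage from these two facts to the remaining
conclusions.
\end{rem}

\begin{tm}\label{tm:main}
Suppose that $M^\#$ exists and is $(\om,\OR)$-iterable, and assume Fact
\ref{fact:finite}. Then there are lightface classes $K$, $\pi$ and
$U=L[K,\pi]$ of $M$ such that:
\begin{enumerate}
\item\label{m:iterate} $K$ is a non-dropping iterate of $M$, and is fully
iterable in $V$;
\item\label{m:ground} $U$ is a ground of $M$;
\item\label{m:woodin} $U$ has infinitely many Woodin cardinals, and the
iteration map $j:M\to K$ extends to an elementary embedding
$L[M,j]\to L[K,\pi]$.
\end{enumerate}
Assume also Fact \ref{fact:iter}. Then:
\begin{enumerate}[resume]
\item\label{m:hod} $U=\HOD^{M[G]}$ for every $\eta\geq\lambda$ and
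$M$-generic $G\sub\Coll(\om,\eta)$;
\item\label{m:mantle} $U$ is the mantle of $M$ and of each set-generic
extension of $M$;
\item\label{m:iter} $K$ is fully iterable in $M$ and in $U$;
\item\label{m:core} $K$ is the core model of $M$ and of $U$.
\end{enumerate}
\end{tm}

By part \ref{m:mantle}, $U$ is the universe of $\vV_\om$. The meaning of
\emph{core model} is that of \cite{vmom}, recalled in \S\ref{sec:core}.

Here is the idea. The finite stages are grounds $\vV_1\supseteq\vV_2\supseteq
\cdots$ of $M$. Call an object \emph{persistent} if it is definable from
indiscernibles over $\vV_n$ for all large $n$. We prove two things about the
map $j$, which is not a class of $M$. Every persistent ordinal is in its
range, and it fixes every persistent strong limit cardinal of cofinality
${>\lambda}$. The later assertions about ordinals then have a common proof:
a least counterexample would be persistent, so we know how $j$ acts on it. In
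particular, every persistent class is a class of $L[K,\pi]$. The HOD of a
collapse extension is persistent, so $L[K,\pi]$ is a ground.

For the conclusions listed in Theorem \ref{tm:main}, this replaces several
devices of \cite[\S\S5,6]{vmom}: the covering system of hulls, the limits of
the individual strategy mice, the computation of $\HOD_{\{\mathscr{P}\}}$, the
level-by-level analysis of Vop\v{e}nka forcing, and the simultaneous
comparison of weasels. It also derives the iterability of $K$ in $U$ from its
iterability in extensions of $M$.

\subsection{Acknowledgments}

The models $\vV_n$, $\wW_n$ and $K$ are those of \cite{vmom}. Lemmas
\ref{lem:def}, \ref{lem:j}(\ref{j:range}) and \ref{lem:thick} are versions of
results in \cite[\S\S5.1,6]{vmom}, where least counterexamples are also used.
That kind of argument is familiar from Woodin's proof that definable
elementary embeddings with a common target agree on the ordinals; see
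\cite[Theorem 3.4]{goldberg}. Recovering a set from its image under an
embedding of a direct limit comes from Woodin's analysis of HOD, as used in
\cite{vm1,vm2}. Thick hulls and the comparison arguments of \S\ref{sec:core}
are standard core model theory \cite{cmip}.

\subsection{Terminology and notation}

Premice are $\lambda$-indexed, with the conventions of \cite{vmom}. For the
comparison process we refer to \cite{outline}. A \emph{class of} a structure
is one definable over it from parameters, and a \emph{lightface} class needs
no parameters. \emph{Terms} are $\Sigma_1$ Skolem terms, and $\Hull$ is the
$\Sigma_1$ hull. If $Z$ is a proper class premouse and $X\sub\OR$ is
unbounded, then $\Hull^Z(X)$ is cofinal in $Z$, hence fully elementary.

A class of ordinals is \emph{thick} if it is unbounded and, for all
sufficiently large regular $\mu$, contains its limit points of cofinality
$\mu$. The intersection of two thick classes is thick.

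We use the following facts about forcing over models of ZFC
\cite{geology,grigorieff}.
\begin{enumerate}[label=--]
\item A ground is definable from a parameter in its extension.
\item If $N_0\sub N_1\sub N_2$ are transitive ZFC models and $N_0$ is a ground
of $N_2$, then each model is a ground of the next.
\item If $V=\HOD_{\{x\}}$ for a set of ordinals $x$, then $\HOD$ is a ground
(Vop\v{e}nka).
\item If $N_0$ is a ground of $N_1$ for a poset of size ${\leq\eta}$, then a
$\Coll(\om,\eta)$-extension of $N_1$ is also one of $N_0$.
\item $\Coll(\om,\eta)$ is homogeneous. So a lightface class of ordinals of
the extension is definable in the ground model from $\eta$.
\end{enumerate}

\section{Properties of $M$ and the finite stages}

We assume from now on that $M^\#$ exists and is $(\om,\OR)$-iterable.
Iterates of $M$ are formed by its unique $(0,\OR)$-strategy $\Sigma$. By
\cite[Theorem 1.1]{norm}, $\Sigma$ extends to stacks so that the last model of
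a non-dropping stack is the last model of one normal tree via $\Sigma$, with
the same iteration map.

Let $\kappa_0<\kappa_1<\cdots$ be the strong cardinals of $M$. Let $\delta_0$
be its least Woodin, and $\delta_{n+1}$ its least Woodin above $\kappa_n$. Let
$\II$ be the class of Silver indiscernibles for $M$. Then $M=\Hull^M(\II)$,
and each $\iota\in\II$ is inaccessible in $M$, with $M|\iota\prec M$. The
measurable cardinals of $M$ are bounded.

The sequence $\es^M$ is definable over the universe of $M$ from
$M|\om_1^M$. This is \cite[Theorem 1.1]{defE}, which we use for
$\lambda$-indexing, as does \cite{vmom}. So every set-generic extension of $M$
satisfies $V=\HOD_{\{x\}}$ for some $x$, and its HOD is a ground of it.

The following is all we need about the finite stages. It collects parts of the
inductive hypotheses of \cite[\S4.2]{vmom} and of their verification in
\cite[\S\S3,4]{vmom}. In the notation there, $K_n=\vV_n{\downarrow}0$.

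\begin{fact}[Schlutzenberg]\label{fact:finite}
Let $K_0=M$. For $1\leq n<\om$ there are a premouse $K_n$ and transitive
proper class structures $\vV_n,\wW_n$, which model ZFC and have definable
wellorders, with the following properties. Write $\Delta_n=\delta_{n-1}^{K_n}$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $K_n$ is a non-dropping iterate of $K_{n-1}$, and is an
iterate of $M$ by a tree based on $M|\delta_{n-1}$. The iteration maps
$j_{nm}:K_n\to K_m$, for $0\leq n\leq m$, commute and fix $\II$ pointwise.
\item\label{F2} $\vV_n$ is lightface over $M$, and is a ground of $M$ for a
poset of size ${<\lambda}$. Both $\lambda$ and the system
\[ \langle K_m,\ j_{pm}\rest\Delta_p : n\leq p\leq m<\om\rangle \]
are lightface over $\vV_n$.
\item\label{F3} $\wW_n$ is the transitive collapse of the elementary hull of
$\II$ in $\vV_n$. The uncollapse $\rho_n$ agrees with $j_{0n}$ on the ordinals
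and fixes $\lambda$. It is the ultrapower map of an extender in $\wW_n$ whose
space and length are below $\lambda$. Finally, $\delta_{n-1}$ is Woodin in
$\wW_n$.
\end{enumerate}
\end{fact}

Note that $\vV_n\sub\wW_n$ by \ref{F3}, and that
$K_n=\Hull^{K_n}(\Delta_n\cup\II)$ by \ref{F1}.

\begin{dfn}
Let $K$ be the direct limit of the $K_n$, with limit maps $k_n:K_n\to K$.
Put $j=k_0$.
\end{dfn}

By normalization, $K$ is a non-dropping $\Sigma$-iterate of $M$ and $j$ is the
iteration map. The tail of $\Sigma$ is a strategy for $K$.

The second quoted result is part of the self-iterability theorem of
\cite[\S5.3]{vmom}. It will not be used before \S\ref{sec:core}.

\begin{fact}[Schlutzenberg]\label{fact:iter}
In every set-generic extension of $M$, including $M$ itself, $K$ has a
$(0,\OR)$-strategy which is definable from parameters.
\end{fact}

\section{The $\om$th Varsovian model}\label{sec:limit}

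\subsection{Construction and properties of $K$}

\begin{dfn}
A set or class is \emph{persistent} if, for all sufficiently large $n$, it is
definable over $\vV_n$ from finitely many members of $\II$.

An ordinal is \emph{remote} if in $M$ it is a strong limit cardinal of
cofinality ${>\lambda}$. Let $A$ be the class of remote ordinals.
\end{dfn}

Whatever is definable from finitely many persistent objects, with quantifiers
ranging over persistent classes, is persistent. For example, the least element
of a nonempty persistent class of ordinals is persistent. Persistent classes
are definable over $M$ from members of $\II$. The class $A$ is thick and
contains $\II$, and by \ref{F2} it is lightface over every $\vV_n$.

A \emph{thread} is a sequence $f$, defined on a tail of $\om$, with
$f(m)\in K_m$ and $f(m+1)=j_{m,m+1}(f(m))$ for all large $m$. It represents
the eventual value of $k_m(f(m))$.

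\begin{lem}\label{lem:def}
Let $n\geq1$. There is a lightface class $D$ of $\vV_n$, consisting of
threads, such that every thread eventually agrees with a member of $D$.
Moreover $K$, the map sending $f\in D$ to the element it represents, and
$k_n\rest\Delta_n$ are lightface over $\vV_n$.
\end{lem}
\begin{proof}
Every ordinal $\alpha$ is fixed by $j_{m,m+1}$ for all large $m$. For
$k_m(\alpha)\geq k_{m+1}(\alpha)$, and the inequality is strict whenever
$j_{m,m+1}$ moves $\alpha$.

Let $D$ consist of the sequences
\[ f(m)=t^{K_m}(j_{pm}(\xi),\vec\alpha) \]
which are defined on a tail of $\om$, where $t$ is a term, $p\geq n$,
$\xi<\Delta_p$, and $\vec\alpha$ is any finite tuple of ordinals. By \ref{F2},
$D$ is lightface over $\vV_n$. By the first paragraph its members are threads.
Conversely, each element of $K_p$ has the form $t^{K_p}(\xi,s)$ with
$\xi<\Delta_p$ and $s\in\II^{<\om}$. Since the maps fix $s$, the thread
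through this element is in $D$.

So $K$ is the transitive collapse of $D$ modulo eventual equality, with
membership and the extender predicate evaluated eventually. Using Scott's
trick, this collapse can be formed in $\vV_n$. For $\xi<\Delta_n$, the thread
$\langle j_{nm}(\xi)\rangle_{m\geq n}$ represents $k_n(\xi)$.
\end{proof}

In particular $K$ is persistent, and lightface over $M$. The next lemma is the
main one.

\begin{lem}\label{lem:j}\
\begin{enumerate}
\item\label{j:thread} If $a$ is remote and $j_{nm}(a)=a$ for all $m\geq n$,
then $k_n(a)=a$. So each $k_n$ fixes $\II$ pointwise, and
$\rg(j)=\Hull^K(\II)$.
\item\label{j:fix} $j$ fixes every persistent remote ordinal.
\item\label{j:range} Every persistent ordinal is in $\rg(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{j:thread}: Let $\alpha<k_n(a)$, and let $f\in D$ represent $\alpha$.
Then $f(m)<a$ for all large $m$. Since $f\in M$ and $a$ has uncountable
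cofinality there, these values are bounded by some $\gamma<a$. Every ordinal
below $\alpha$ is represented by a member of $D$ which is eventually below
$\gamma$. So by Lemma \ref{lem:def}, $M$ has a surjection from a subset of
${}^\om\gamma$ onto $\alpha$. As $a$ is a strong limit cardinal of $M$, we get
$\alpha<a$. Hence $k_n(a)=a$.

Part \ref{j:fix}: Let $a$ be persistent and remote, and let $n$ be large.
By \ref{F3}, $a=\rho_n(\bar a)$ for some $\bar a$. Since
$\rho_n(\lambda)=\lambda$, in $\wW_n$ the ordinal $\bar a$ is a strong limit
cardinal of cofinality ${>\lambda}$. Such a cardinal is fixed by an internal
ultrapower whose extender has space and length below $\lambda$. So $\bar a=a$
and $j_{0n}(a)=a$.

This holds for all large $n$. By commutativity, $j_{nm}(a)=a$ for all large
$n\leq m$. Now part \ref{j:thread} gives $j(a)=k_n(j_{0n}(a))=a$.

Part \ref{j:range}: Let $\alpha$ be persistent. Choose $n\geq1$ such that
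$\alpha\in\rg(k_n)$ and $\alpha$ is definable over $\vV_n$ from members of
$\II$. Since $k_n$ fixes $\II$, there are a term $t$, a tuple
$s\in\II^{<\om}$ and $\xi<\Delta_n$ with
\[ \alpha=t^K(k_n(\xi),s). \]
Given $t$ and $s$, take the least such $\xi$. By Lemma \ref{lem:def}, $\xi$ is
definable over $\vV_n$ from members of $\II$. So by \ref{F3},
$\xi=j_{0n}(\bar\xi)$ for some $\bar\xi$. Then $\alpha=j(t^M(\bar\xi,s))$.
\end{proof}

\begin{lem}\label{lem:thick}
Let $\Gamma$ be a thick class of some set-generic extension $M[g]$. Then
$\Hull^K(\Gamma)=K$.
\end{lem}
\begin{proof}
Fix $l<\om$. For $\xi\geq\lambda$, let $C_\xi$ be the class of ordinals
$\theta$ of cofinality ${>\xi}$ such that $\Coll(\om,\lambda)$ forces
$V_\theta\prec_{\Sigma_l}V$. The relation $\theta\in C_\xi$ is the same in $M$
as in each $\vV_n$, because these models have a common
$\Coll(\om,\lambda)$-extension.

Suppose $\Hull^K(C_\xi)\neq K$ for some $\xi$. Take the least such $\xi$, and
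then the least ordinal $\alpha$ outside the hull. Both are lightface over
every $\vV_n$, and so over $M$. Thus $\xi<\min\II$, which gives
$\II\sub C_\xi$. But $\alpha\in\Hull^K(\II)$ by Lemma \ref{lem:j}, a
contradiction.

It remains to see that $C_\xi\sub\Gamma$ if $l$ and $\xi$ are large enough.
By ground definability and the forcing theorem, each $\theta\in C_\xi$ then
reflects the statement in $M[g]$ that $\Gamma$ is unbounded. So $\theta$ is a
limit point of $\Gamma$ of large cofinality, and $\theta\in\Gamma$.
\end{proof}

\begin{lem}\label{lem:cover}
$a^{+K}=a^{+M}$ for every remote $a$.
\end{lem}
\begin{proof}
The models $M$ and $\vV_n$ agree about $a^+$, so the least counterexample $a$
is persistent. Hence $j(a)=a$, and $a^{+K}=j(a^{+M})\geq a^{+M}$. The reverse
inequality holds because $K\sub M$.
\end{proof}

\subsection{Construction of $U$}

If $C$ is defined over $M$ from members of $\II$, let $j(C)$ be the class
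defined over $K$ in the same way. Then $x\in C$ iff $j(x)\in j(C)$. Since $K$
is persistent, so is $j(C)$. Put $K'=j(K)$, a lightface class of $K$.

\begin{lem}\label{lem:pi}
There is an elementary $\pi:K\to K'$, lightface over every $\vV_n$, which
fixes $A$ pointwise and agrees with $j$ on $\rg(j)$. If $C\sub\OR$ is
persistent, then for every ordinal $\alpha$,
\begin{equation}\label{eq:pull}
\alpha\in C\iff\pi(\alpha)\in j(C).
\end{equation}
\end{lem}
\begin{proof}
We first compare the theories of $K$ and $K'$.

\begin{clm}
$K$ and $K'$ satisfy the same $\Sigma_1$ formulas with parameters from $A$.
\end{clm}
\begin{proof}
Otherwise let $\vec a\in A^{<\om}$ be least, in the canonical wellorder of
finite tuples, on which they disagree, say about $\varphi$. Its entries are
persistent and remote, so $j(\vec a)=\vec a$. But by elementarity of $j$,
$K\models\varphi(\vec a)$ iff $K'\models\varphi(j(\vec a))$. This is a
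contradiction.
\end{proof}

By Lemma \ref{lem:thick}, $K=\Hull^K(A)$. So we may define
\[ \pi(t^K(\vec a))=t^{K'}(\vec a)\qquad(\vec a\in A^{<\om}). \]
This map is $\Sigma_1$-elementary and cofinal, hence elementary. It is
lightface over $\vV_n$ because $K$, $K'$ and $A$ are. For $s\in\II^{<\om}$ we
have $j(t^K(s))=t^{K'}(s)=\pi(t^K(s))$. So $\pi$ and $j$ agree on
$\Hull^K(\II)=\rg(j)$.

If (\ref{eq:pull}) fails, the least counterexample $\alpha$ is persistent.
Then $\alpha\in\rg(j)$, so $\pi(\alpha)=j(\alpha)$, and (\ref{eq:pull}) holds
at $\alpha$ after all.
\end{proof}

\begin{dfn}
Let $U=L[K,\pi]$, meaning $L[\es^K,\pi]$, and let $\uU=(U,\in,\es^K,\pi)$.
\end{dfn}

So $\uU$ is lightface over every $\vV_n$, and over $M$. By (\ref{eq:pull}),
every persistent class of ordinals is a class of $\uU$.

\begin{lem}\label{lem:ground}
Let $\eta\geq\lambda$ and let $G\sub\Coll(\om,\eta)$ be $M$-generic. Then
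$\HOD^{M[G]}\sub U$, and $U$ is a ground of $M$.
\end{lem}
\begin{proof}
Let $C$ be the class of triples $(\eta',\alpha,\beta)$ such that
$\eta'\geq\lambda$ and $\Coll(\om,\eta')$ forces that $\beta$ belongs to the
$\alpha$th ordinal definable set of ordinals. This definition yields the same
class over $M$ and over each $\vV_n$. So $C$, coded by ordinals, is persistent
and therefore a class of $\uU$. Thus every set of ordinals in $\HOD^{M[G]}$
lies in $U$, and
\[ \HOD^{M[G]}\sub U\sub M\sub M[G]. \]
The first model is a ground of the last. By the intermediate model theorem,
$U$ is a ground of $M[G]$, and hence of $M$.
\end{proof}

\subsection{The model $\wW$ and its Woodin cardinals}

\begin{dfn}
Let $X$ consist of the elements of $U$ which are definable over $\uU$ from
members of $\II$. Let $\wW$ be the transitive collapse of this elementary
substructure, and let $\rho:\wW\to\uU$ be the uncollapse.
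\end{dfn}

\begin{lem}\label{lem:W}
$\wW=(L[M,j],\in,\es^M,j)$, and $\rho\rest M=j$.
\end{lem}
\begin{proof}
The ordinals of $X$ are persistent, so by Lemma \ref{lem:j},
$X\cap K=\Hull^K(\II)=\rg(j)$. Hence $K$ collapses to $M$, and
$\rho\rest M=j$. Let $\bar\pi$ be the collapse of $\pi$. For $x\in M$ we have
$j(x)\in K\sub M$, and by Lemma \ref{lem:pi},
\[ \rho(\bar\pi(x))=\pi(j(x))=j(j(x))=\rho(j(x)). \]
So $\bar\pi=j$.
\end{proof}

\begin{lem}\label{lem:functions}
Let $n\geq1$ and $\delta=\delta_{n-1}$. If $f\in\wW$ is a function with domain
$\delta$, then $\rho\circ f\in\wW_n$. Moreover
$\pow(\delta)\cap\wW=\pow(\delta)\cap\wW_n$.
\end{lem}
\begin{proof}
Let $e=j\rest\delta$ and $k=k_n\rest\Delta_n$, so that
$e=k\circ(\rho_n\rest\delta)$. We have $k\in\vV_n\sub\wW_n$, and $\rho_n$ is a
class of $\wW_n$. So $e\in\wW_n$. Also $\rho(f)\in U\sub\vV_n\sub\wW_n$.
Therefore
\[ \rho\circ f=\rho(f)\circ e\in\wW_n. \]
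Applied to characteristic functions, this gives $\pow(\delta)\cap\wW\sub\wW_n$.

Conversely let $Y\sub\delta$ lie in $\wW_n$. Both $k$ and $\rho_n(Y)$ are in
$\vV_n\sub M\sub\wW$, and $e\in\wW$ by Lemma \ref{lem:W}. Hence $\wW$ contains
$Y=\{\xi<\delta:k^{-1}(e(\xi))\in\rho_n(Y)\}$.
\end{proof}

\begin{cor}\label{cor:woodin}
Let $n\geq1$ and $\delta=\delta_{n-1}$. Then $\delta$ is Woodin in $\wW$, and
$j(\delta)$ is Woodin in $U$. Let $E$ be an extender over $\wW_n$ with space
$\delta$, not necessarily in $\wW_n$. If $\Ult(\wW_n,E)$ is wellfounded, then
so is $\Ult(\wW,E)$.
\end{cor}
\begin{proof}
The ZFC models $\wW$ and $\wW_n$ have the same subsets of $\delta$, and
$\delta$ is inaccessible in $\wW_n$. So they have the same $V_{\delta+1}$, and
the first assertion follows from \ref{F3} and the elementarity of $\rho$.

For the same reason $E$ is an extender over $\wW$. Identify
$[\delta]^{<\om}$ with $\delta$. By Lemma \ref{lem:functions},
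$[a,f]\mapsto[a,\rho\circ f]$ maps $\Ult(\wW,E)$ into $\Ult(\wW_n,E)$. It
preserves equality and membership, since $\rho$ does.
\end{proof}

\section{The core model and proof of the main theorem}\label{sec:core}

We recall the definitions of \cite[\S6]{vmom}. A \emph{weasel} is a proper
class premouse. It is \emph{iterable} if it has a $(0,\OR)$-strategy, and
\emph{universal} if no iterable weasel out-iterates it. For a universal
iterable weasel $Z$, let $\Def(Z)$ be the intersection of the hulls
$\Hull^Z(\Gamma)$ over all thick $\Gamma$. If the transitive collapse of
$\Def(Z)$ is independent of $Z$, it is the \emph{core model}.

Until the final proof we work in a model $N$, which is either $U$ or a
set-generic extension of $M$. Weasels, strategies and thick classes are
classes of $N$. A thick class of $U$ is also a thick class of $M$, so Lemma
\ref{lem:thick} applies in either case.

Let $A_\xi$ be the thick class of strong limit cardinals of cofinality
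${>\xi}$. An iteration map on a weasel, arising from a set-length tree in $N$,
fixes $A_\xi$ pointwise for all large $\xi$.

\begin{dfn}
A weasel is \emph{full} if its measurable cardinals are bounded and, for some
$\xi$, it computes $a^+$ correctly for all $a\in A_\xi$.
\end{dfn}

By Lemma \ref{lem:cover}, $K$ is full. A non-dropping set-length iterate of a
full weasel is again full.

We fix the meaning of \emph{out-iterates}. Suppose a comparison $(\Tt,\Uu)$,
with padded trees, does not stop at a set length. Let $\theta\in\II$ be large.
Then $\theta$ is inaccessible and reflecting in $N$, so the extenders used
before stage $\theta$ have lengths cofinal in $\theta$. Say that $\Tt$
\emph{overflows} if $i^\Tt_{\alpha\theta}(\mu)\geq\theta$ for some
$\alpha<^\Tt\theta$ and $\mu<\theta$. In that case the base model of $\Tt$
out-iterates the other one. By the usual proof of the comparison lemma, the
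two trees cannot both overflow. A tree which uses extenders cofinally below
$\theta$ and drops on $[0,\theta]$ does overflow.

\begin{lem}\label{lem:compare}
Let $Z,Z'$ be iterable weasels, with $Z$ full. Their comparison $(\Tt,\Uu)$
either has set length and ends in a common non-dropping iterate, or $\Tt$
overflows. If $Z'$ is also full, the first alternative holds.

When both are full, a comparison which continues given set-length normal trees
on $Z$ and $Z'$ also has set length.
\end{lem}
\begin{proof}
Suppose the comparison has set length. The last model of a dropping branch is
unsound, so it is not a proper segment of the other last model. As usual, the
two main branches do not both drop. So neither drops, and the last models are
equal.

Now suppose it does not have set length and $\Tt$ does not overflow. If $\Tt$
used extenders cofinally below $\theta$, the branch $[0,\theta]^\Tt$ would not
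drop. Its critical points would be cofinal in $\theta$ and measurable in the
models along it. The bound on the measurables of $Z$ would then be sent to an
ordinal ${\geq\theta}$, which is overflow.

So $\Tt\rest\theta$ is eventually trivial, with last model $Q$. Since
disagreements occur cofinally below $\theta$, $Q$ is a proper class, hence
full. Also $\Uu$ uses extenders cofinally below $\theta$, and $M^\Uu_\theta$
agrees with $Q$ below $\theta$.

Suppose $\Uu$ does not overflow. Then its branch does not drop, and the images
of the critical points on it give cofinally many measurables of $Q$ below
$\theta$. This contradicts fullness.

Suppose $\Uu$ overflows. Then for club many $\alpha<\theta$, the map
$i^\Uu_{\alpha\theta}$ has critical point $\alpha$, and the successor of
$\alpha$ in $M^\Uu_\alpha$ is a direct limit of $\alpha$ many ordinals below
$\alpha$. For these $\alpha$ we get $\alpha^{+Q}<\alpha^+$. Taking $\alpha$ to
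be a strong limit of large cofinality again contradicts fullness.

This proves the dichotomy. If both weasels are full, it applies to both sides,
and they cannot both overflow. The argument for termination is unaffected by
set-length initial parts of the trees.
\end{proof}

\begin{lem}\label{lem:core}
Suppose $K$ and a weasel $Z$ have a common iterate by set-length non-dropping
trees. Then $\Def(Z)=\Hull^Z(A_\xi)$ for all large $\xi$, and this hull
collapses to $K$.
\end{lem}
\begin{proof}
Let $i:K\to Q$ and $i':Z\to Q$ be the iteration maps, and let both fix $A_\xi$
pointwise. For any thick $\Gamma\sub A_\xi$, Lemma \ref{lem:thick} gives
\[ i'[\Hull^Z(\Gamma)]=\Hull^Q(\Gamma)=i[\Hull^K(\Gamma)]=i[K]. \]
So these hulls of $Z$ are all equal, and isomorphic to $K$. Every thick class
contains such a $\Gamma$.
\end{proof}

\begin{lem}\label{lem:unique}
$K$ has at most one $(0,\OR)$-strategy in $N$.
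\end{lem}
\begin{proof}
Let two strategies agree on a tree $\Tt$ of limit length and choose branches
$b$ and $c$ for it. Compare $M^\Tt_b$ with $M^\Tt_c$, using the respective
strategies to extend the two trees to normal trees $\Xx$ and $\Yy$ on $K$. By
Lemma \ref{lem:compare} these have set length. Since dropping branches give
unsound models, the last models are equal, and either both main branches drop
or neither does.

If neither drops, the two iteration maps agree on a thick class, and so are
equal by Lemma \ref{lem:thick}. If both drop, the maps following the last
drops are both the core embedding of the last model. In either case, by the
initial segment condition, the two main branches use the same extenders (from
the last drops on).

No extender is used on both sides of a comparison by least disagreement. So
neither main branch uses an extender from the comparison, which is therefore
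trivial. Hence $b$ and $c$ eventually use the same extenders, and $b=c$.
\end{proof}

\begin{lem}\label{lem:absolute}
Assume Fact \ref{fact:iter}. Then $K$, $\pi$ and the strategy for $K$ are
lightface over every set-generic extension $M[g]$.
\end{lem}
\begin{proof}
Work in $M[g]$. Choose $l$ such that $K$ and its strategy are $\Sigma_l$ in a
parameter. Call $Z$ a \emph{candidate} if it is a full weasel which is
$\Sigma_l$ in a parameter and has a strategy that is $\Sigma_l$ in a
parameter. This is a first order property of the parameters, and $K$ is a
candidate. By Lemmas \ref{lem:compare} and \ref{lem:core}, for every candidate
$Z$ and all large $\xi$, the hull $\Hull^Z(A_\xi)$ collapses to $K$. This
defines $K$ without parameters.

By Lemma \ref{lem:unique}, the strategy is then lightface as well. So is $K'$,
being lightface over $K$. Finally, for all large $\xi$ we have $A_\xi\sub A$
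and $K=\Hull^K(A_\xi)$. So $\pi$ is the map which, for all large $\xi$, sends
$t^K(\vec a)$ to $t^{K'}(\vec a)$ whenever $\vec a\in A_\xi^{<\om}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
The definability of $K$, $\pi$ and $U$ was shown in Lemmas \ref{lem:def} and
\ref{lem:pi}. Part \ref{m:iterate} was noted when $K$ was defined. Part
\ref{m:ground} is Lemma \ref{lem:ground}. Part \ref{m:woodin} follows from
Lemma \ref{lem:W} and Corollary \ref{cor:woodin}. Now assume Fact
\ref{fact:iter}.

Part \ref{m:hod}: Lemma \ref{lem:absolute} gives $U\sub\HOD^{M[G]}$, and Lemma
\ref{lem:ground} gives the reverse inclusion.

Part \ref{m:mantle}: Let $M[g]$ be a set-generic extension, possibly trivial.
Then $U$ is a ground of $M[g]$. Let $P$ be any other ground of it. For large
$\eta$, a $\Coll(\om,\eta)$-extension of $M[g]$ is also one of $M$ and of $P$.
Its HOD is $U$ by part \ref{m:hod}, and is contained in $P$ by homogeneity. So
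$U$ is the least ground of $M[g]$.

Part \ref{m:iter}: Iterability in $M$ is a case of Fact \ref{fact:iter}. For
$U$, take $\eta$ so large that a $\Coll(\om,\eta)$-extension $M[G]$ is also one
of $U$. By Lemma \ref{lem:absolute}, $K$ and its strategy are lightface over
$M[G]$. By part \ref{m:hod}, $U$ is closed under this strategy. By
homogeneity, $K$ and the restriction of the strategy to $U$ are classes of $U$.

Part \ref{m:core}: Work in $M$ or in $U$. There $K$ is full and iterable, so
it is universal by Lemma \ref{lem:compare}. Let $Z$ be any universal iterable
weasel. Since $K$ does not out-iterate $Z$, the same lemma gives a common
non-dropping iterate by set-length trees. By Lemma \ref{lem:core}, $\Def(Z)$
collapses to $K$.
\end{proof}

\end{document}
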